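\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tl}{\tilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\proof}{\noindent\textsc{Proof:} }
\newcommand{\qed}{\nolinebreak\hfill$\rule{1ex}{1ex}$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{\sffamily\bfseries\Large The Toeplitz Algebra as an Intersection, and Its Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

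\begin{document}
\maketitle

\begin{quote}\small
\textit{Abstract}. We prove that the $C^*$-algebra generated by the analytic Toeplitz operators on the Bergman space is the intersection of the full Toeplitz algebras of the Bergman space and the Hardy space. We also use the Berezin transform to find all of its closed ideals.
\end{quote}

\section{Introduction}

Write $D$ for the open unit disk and $dA$ for area measure on $D$ with total mass $1$. The analytic functions in $L^2=L^2(D,dA)$ form the \textsl{Bergman space} $L^2_a$, and $P$ is the orthogonal projection onto this subspace. Each $u\in L^\infty(D)$ gives a \textsl{Toeplitz operator} $T_uf=P(uf)$ on $L^2_a$. The \textsl{Berezin transform} of a bounded operator $S$ on $L^2_a$ is
\[
\tl S(z)=\ip{Sk_z,k_z},\qquad\text{where } k_z(w)=\frac{1-|z|^2}{(1-\bar zw)^2}.
\]
On the Hardy space $H^2$ we write $\bT_\psi$ for the Toeplitz operator with symbol $\psi\in L^\infty(\partial D)$.

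Three $C^*$-algebras will concern us. The \textsl{Toeplitz algebra} $\T$ is generated by $\{T_g:g\in H^\infty\}$. The \textsl{full Toeplitz algebra} $\F$ is generated by $\{T_u:u\in L^\infty(D)\}$. The \textsl{Hardy Toeplitz algebra} $\HH$ is generated by $\{\bT_\psi:\psi\in L^\infty(\partial D)\}$. We compare the two spaces by the unitary operator $W\colon L^2_a\to H^2$ that sends $\sqrt{n+1}\,z^n$ to $z^n$. For symbols continuous on $\bar D$, it is classical that $W$ identifies the two Toeplitz theories modulo compact operators. For bounded symbols the algebras look very different: $\HH$ has $L^\infty(\partial D)$ as a quotient, while $\F$ equals its own commutator ideal \cite{SuJ}.

Let $\M$ be the maximal ideal space of $H^\infty$, and let $\M_1$ be the set of its one-point Gleason parts. Restriction to $D$ identifies $C(\M)$ with an algebra $\U$ of functions on $D$. McDonald and Sundberg \cite{McS} showed that $\T$ modulo its commutator ideal is $C(\M_1)$. Axler and Zheng \cite{AZ1} showed that $\tl S\in\U$ for $S\in\T$, and that the commutator ideal is defined by the condition $\tl S|_{\M_1}=0$. Su\'arez \cite{SuR} extended this symbol calculus to other algebras of symbols. Here we answer two questions about $\T$ as a whole: which operators belong to it, and what are its ideals?

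Section 2 shows that sums of rank one operators over interpolating sequences lie in the algebra generated by the analytic Toeplitz operators. One proof works on both spaces.

In Section 3 we classify the closed ideals of $\T$ (Theorem~\ref{ideals}). They are exactly the sets
\[
\{S\in\T:\tl S|_E=0\},
\]
where $E$ is a closed union of Gleason parts, and $E$ is determined by the ideal. The case $E=\M_1$ gives the commutator ideal. The case $E=\M\setminus D$ gives the compact operators, by \cite{AZ2} and \cite{SuE}. It follows that every maximal ideal of $\T$ has codimension one (Corollary~\ref{quot}). We also prove that $\T$ is nuclear (Corollary~\ref{nuc}). The localization argument in this section adapts that of Su\'arez \cite{SuE}, and the classification is similar in spirit to that of Chen and Wang \cite{CW} for uniform Roe algebras. An intermediate step, Theorem~\ref{member}, is an analogue of the correspondence theorem for the Fock space \cite{Ful}; see \cite{WZ} for related work on the Bergman space.

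In Section 4 we prove the main result (Theorem~\ref{main}):
\[
\T=\F\cap W^*\HH W .
\]
Thus $\T$, which is defined using the Bergman space alone, is the common part of the two full Toeplitz algebras. In particular, every Bergman space Toeplitz operator with bounded harmonic symbol is, through $W$, a norm limit of sums of products of Hardy space Toeplitz operators. The closest earlier results of this kind that we know are those of Sang \cite{San} and of Bellavita and Stylogiannis \cite{BS}, who answered a question of Barr\'ia and Halmos \cite{BH} by showing that the Ces\`aro operator is in $\HH$. As an application, we describe the operators in $\T$ whose Berezin transforms have nontangential limit $0$ almost everywhere (Corollary~\ref{symbol}). Axler and Zheng had shown that this class is strictly larger than the commutator ideal of $\T$.

\section{Sums over Interpolating Sequences}

In this section the underlying space is either $H^2$ or $L^2_a$. Put $\gamma=1$ in the first case and $\gamma=2$ in the second, and set
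\[
k_z(w)=\frac{(1-|z|^2)^{\gamma/2}}{(1-\bar zw)^\gamma},\qquad
\phi_z(w)=\frac{z-w}{1-\bar zw},\qquad U_zf=(f\circ\phi_z)k_z .
\]
The operator $U_z$ is a self-adjoint unitary, and $U_zk_w$ is a unimodular multiple of $k_{\phi_z(w)}$. Let $\Pi_z$ be the projection onto the span of $k_z$. Let $M_g$ be multiplication by $g\in H^\infty$, and let $\A$ be the $C^*$-algebra generated by these operators. Thus $\A=\T$ on $L^2_a$, and $\A\subset\HH$ on $H^2$.

We write $\beta$ for the hyperbolic metric, $D(z,r)$ for its open balls, and $d\lambda=(1-|z|^2)^{-2}\,dA$ for the invariant measure. All distances in $D$ are hyperbolic.

A finite or infinite sequence $(z_j)$ in $D$ is a \textsl{Carleson sequence} if $\sum(1-|z_j|^2)\delta_{z_j}$ is a Carleson measure. This holds if and only if the sequence is a finite union of interpolating sequences for $H^\infty$ (see \cite{DS}). Moving each term a distance at most $r$ gives another Carleson sequence, with a constant that depends only on $r$ and the original constant. The \textsl{synthesis operator} of $(z_j)$ is the map $V$ on $\ell^2$ that sends the $j$th basis vector to $k_{z_j}$. By the Carleson embedding theorems for the two spaces, $\|V\|$ is bounded in terms of the Carleson constant.

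Call a subset of $D$ \textsl{sparse} if it is contained in $\bigcup_jD(z_j,r)$ for some Carleson sequence $(z_j)$ and some $r<\infty$. Finite unions of sparse sets are sparse, and so is the set of points within a fixed distance of a sparse set. Hoffman's theory supplies the sparse sets that we need.

\begin{lemma}\label{sparse}
If $Y$ is a compact subset of $\M\setminus\M_1$, then $Y\cap D$ is sparse.
\end{lemma}

\proof
Each point of $Y$ is a zero of an interpolating Blaschke product $B$. For small $\epsilon>0$, the set $\{z\in D:|B(z)|<\epsilon\}$ lies within a bounded distance of the zeros of $B$ in $D$. Both facts are due to Hoffman \cite{Ho2}; see also \cite{Gar}, Chapter~X. Finitely many of the open sets $\{|B|<\epsilon\}$ cover $Y$.
\qed

We will use the paving theorem of Marcus, Spielman, and Srivastava \cite{MSS}. Let $X$ be a bounded operator on $\ell^2$, let $\diag X$ be its diagonal part, and let $\epsilon>0$. The theorem gives a partition of the index set into finitely many sets whose coordinate projections $P_i$ satisfy
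\begin{equation}\label{pave}
\Bigl\|\sum_iP_iXP_i-\diag X\Bigr\|\le\epsilon .
\end{equation}
This inequality remains true if the partition is refined.

\begin{proposition}\label{diag}
Suppose $(z_j)$ is a Carleson sequence and $\sup_j\beta(z_j,z_j')<\infty$. Let $V,V'$ be the synthesis operators of $(z_j),(z_j')$. Then $VCV'^*\in\A$ for every bounded diagonal operator $C$ on $\ell^2$.
\end{proposition}

\proof
First suppose $V'=V$. Let $(c_j)$ be the diagonal of $C$, and let $0<\epsilon<1/2$. The operator $V^*V$ has diagonal part $I$. Hence we can split the index set into finitely many sets $N_i$ such that each $(z_j)_{j\in N_i}$ is interpolating and $\|G_i-I\|\le\epsilon$. Here $G_i=V_i^*V_i$, and $V_i$ is the restriction of $V$ to $\ell^2(N_i)$.

Let $B_i$ be the Blaschke product with zeros $(z_j)_{j\in N_i}$. The range of $M_{B_i}$ is the closed subspace of all functions vanishing at these points (for $L^2_a$ this is a theorem of Horowitz; see \cite{DS}). Thus $0$ is isolated in the spectrum of $M_{B_i}M_{B_i}^*$, and the projection $Q_i$ onto the kernel of $M_{B_i}^*$ belongs to $\A$. This kernel is the range of $V_i$, so $Q_i=V_iG_i^{-1}V_i^*$.

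Choose $g_i\in H^\infty$ with $g_i(z_j)=\bar c_j$ for $j\in N_i$. Then $M_{g_i}^*k_{z_j}=c_jk_{z_j}$ for these $j$, so
\[
\sum_iM_{g_i}^*Q_i=VC\Bigl(\bigoplus_iG_i^{-1}\Bigr)V^* .
\]
The left side is in $\A$. The right side is within $2\epsilon\|V\|^2\|C\|$ of $VCV^*$. Therefore $VCV^*\in\A$.

In the general case, \eqref{pave} shows that $VC\diag(V^*V')V'^*$ is a norm limit of operators
\[
\sum_i(VCP_iV^*)(V'P_iV'^*),
\]
which are in $\A$ by the first case. The entries of $\diag(V^*V')$ have absolute value $(1-|\phi_{z_j}(z_j')|^2)^{\gamma/2}$, so this diagonal operator is invertible. As $C$ is arbitrary, the proof is complete.
\qed

The next lemma passes from sums to integrals. The integral is taken in the weak sense. On $L^2_a$ it equals $T_v$.

\begin{lemma}\label{riemann}
Suppose $(z_j)$ is a Carleson sequence and $v$ is a bounded Borel function that vanishes outside $\bigcup_jD(z_j,r)$. Then $\int_Dv(z)\Pi_z\,d\lambda(z)$ is a norm limit of finite sums of operators $V'CV'^*$, where $C$ is diagonal and $V'$ is the synthesis operator of a sequence at bounded distance from $(z_j)$. In particular, this integral belongs to $\A$.
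\end{lemma}

\proof
Write $v=\sum v_j$, where the $v_j$ are restrictions of $v$ to disjoint Borel subsets of the balls $D(z_j,r)$. Let $V_w$ send the $j$th basis vector to $U_{z_j}k_w$. Up to a diagonal unitary factor, $V_w$ is the synthesis operator of $(\phi_{z_j}(w))$. We have
\[
(1-|w|^2)^{-\gamma/2}V_w^*f=\bigl((U_{z_j}f)(w)\bigr)_j .
\]
This operator function of $w$ is locally bounded and has analytic coordinates, so it is analytic in norm. Hence $w\mapsto V_w$ is norm continuous.

Let $C_w$ be the diagonal operator with entries $v_j(\phi_{z_j}(w))$. A change of variables in each ball gives
\[
\int_Dv(z)\Pi_z\,d\lambda(z)=\int_{D(0,r)}V_wC_wV_w^*\,d\lambda(w).
\]
Partition $D(0,r)$ into finitely many small Borel sets, and on each of them replace $V_w$ by its value at one point. The error tends to $0$ in norm with the size of the sets. The resulting sum has the required form, because an integral of $C_w$ is diagonal.
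\qed

\section{The Berezin Transform and the Ideals of $\T$}

We now work on $L^2_a$. For $m\in\M$, the Hoffman map $\phi_m\colon D\to\M$ is defined by $\phi_m(w)=\lim_{z\to m}\phi_z(w)$. It is continuous, $\phi_m(0)=m$, and its range is the Gleason part of $m$ \cite{Ho2}. In limits as $z\to m$, the point $z$ lies in $D$. Because $D$ is dense in $\M$, a function on $D$ that has a finite limit at every $m\in\M$ belongs to $\U$. A subset of $\M$ is \textsl{saturated} if it is a union of Gleason parts. For example, $\M_1$ is closed and saturated.

Put $S_z=U_zSU_z$, so that $\widetilde{S_z}=\tl S\circ\phi_z$. Recall that an operator is determined by its Berezin transform. We need the following results from \cite{AZ1}.

\begin{enumerate}
\item[(A)] If $u\in\U$, then $T_u\in\T$. If $S\in\T$, then $\tl S\in\U$, and $S_z$ converges strongly as $z\to m$ to an operator $S_m$ with Berezin transform $\tl S\circ\phi_m$. Also $(T_u)_m=T_{u\circ\phi_m}$.
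\item[(B)] The map $S\mapsto\tl S|_{\M_1}$ is a $*$-homomorphism of $\T$ onto $C(\M_1)$ that sends $T_u$ to $u|_{\M_1}$. Its kernel is the commutator ideal of $\T$.
\item[(C)] Functions in $\U$ have nontangential limits almost everywhere. These limits are $0$ if the function vanishes on $\M_1$.
\end{enumerate}
By (A), each map $S\mapsto S_m$ is a $*$-homomorphism on $\T$, and $m\mapsto S_m$ is weakly continuous on $\M$.

Let $1_A$ denote multiplication on $L^2$ by the characteristic function of $A$. An operator $X$ on $L^2$ has \textsl{propagation at most} $r$ if $1_AX1_{A'}=0$ whenever $\beta(A,A')>r$. The norm closure of the operators of finite propagation is an algebra containing all multiplication operators. It also contains $P$. To see this, put $h(w)=(1-|w|^2)^{-1/2}$. The substitution $w=\phi_z(\zeta)$ gives
\[
\int_{\beta(z,w)>r}\frac{h(w)\,dA(w)}{|1-\bar zw|^2}
=h(z)\int_{\beta(0,\zeta)>r}\frac{h(\zeta)\,dA(\zeta)}{|1-\bar z\zeta|}.
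\]
The mean of $|1-\bar z\zeta|^{-1}$ over a circle $|\zeta|=t$ is at most a constant times $\log(2/(1-t))$. So the last integral tends to $0$ as $r\to\infty$, uniformly in $z$, and Schur's test applies. It follows that $SP$ is a norm limit of operators of finite propagation for every $S\in\F$.

Our first lemma says that cutting down to a sparse set moves $\F$ into $\T$.

\begin{lemma}\label{cut}
If $S\in\F$ and $v$ is a bounded Borel function vanishing outside a sparse set, then $ST_v\in\T$.
\end{lemma}

\proof
Let $\mathcal C$ be the closed algebra generated by all such $T_v$. Lemma~\ref{riemann} shows that $\mathcal C\subset\T$. Suppose $v$ vanishes outside the sparse Borel set $A$, and let $A_r$ be the $r$-neighborhood of $A$. For $u\in L^\infty(D)$, let $u_r$ equal $u$ on $A_r$ and $0$ elsewhere. Then
\[
\|T_uT_v-T_{u_r}T_v\|\le\|u\|_\infty\|v\|_\infty\|1_{D\setminus A_r}P1_A\|\to0
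\]
as $r\to\infty$. Because $A_r$ is sparse, $T_uT_v\in\mathcal C$. Thus $T_u\mathcal C\subset\mathcal C$ for every $u$, and so $\F\mathcal C\subset\mathcal C$.
\qed

The next lemma turns vanishing of the Berezin transform into a norm estimate. It uses the fact that the hyperbolic plane has asymptotic dimension $2$ (\cite{Roe}, Chapter~9). This means that for each $r$ we can partition $D$ into Borel sets of uniformly bounded diameter, falling into three classes, so that distinct sets in the same class are more than $3r$ apart.

\begin{lemma}\label{local}
Suppose $S\in\F$ and $\tl S\in\U$. Suppose $\tl S$ vanishes on a closed saturated set $E$. Then $S$ is a norm limit of operators $ST_v$, where each $v\in\U$ vanishes on a neighborhood of $E$ in $\M$.
\end{lemma}

\proof
Let $m\in E$. Every weak cluster point of $S_z$ as $z\to m$ has Berezin transform $\tl S\circ\phi_m=0$. Thus $S_z\to0$ weakly.

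Given $\epsilon>0$, choose $r>0$ and an operator $X$ of propagation at most $r$ with $\|SP-X\|\le\epsilon$. Take a partition of $D$ as above, with diameters at most $R$, and write $D_z=D(z,R+2r)$. The operator $K=P1_{D_0}$ is compact, so $\|K^*S_zK\|\to0$ as $z\to m$ for each $m\in E$. Hence $E$ has an open neighborhood $O$ such that $\|K^*S_zK\|\le\epsilon$ for $z\in O\cap D$. The formula for $U_z$ defines a unitary on $L^2$ that commutes with $P$ and carries $1_{D_0}$ to $1_{D_z}$. Therefore
\[
\|1_{D_z}SP1_{D_z}\|\le\epsilon\qquad(z\in O\cap D).
\]

Let $A$ be a nonempty intersection of $O$ with a set of the partition, and pick $z\in A$. Then $X1_A=1_{D_z}X1_{D_z}1_A$, so $\|X1_A\|\le2\epsilon$. The operators $X1_A$ coming from one class have orthogonal initial spaces and orthogonal ranges. Adding the three classes gives $\|X1_{O\cap D}\|\le6\epsilon$, and so $\|SP1_{O\cap D}\|\le7\epsilon$.

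Choose a continuous $v\colon\M\to[0,1]$ that equals $0$ near $E$ and $1$ outside $O$. Then $\|S-ST_v\|=\|ST_{1-v}\|\le7\epsilon$.
\qed

We can now prove a converse to the result of Axler and Zheng that the Berezin transform maps $\T$ into $\U$.

\begin{theorem}\label{member}
$\T=\{S\in\F:\tl S\in\U\}$.
\end{theorem}

\proof
One inclusion is part of (A). Suppose $S\in\F$ and $\tl S\in\U$, and put $R=S-T_{\tl S}$. By (A) and (B), the function $\tl R$ is in $\U$ and vanishes on $\M_1$. By Lemma~\ref{local}, $R$ is a limit of operators $RT_v$ with $v$ vanishing near $\M_1$. Lemmas~\ref{sparse} and~\ref{cut} show that each $RT_v$ is in $\T$. Hence $R\in\T$, and so $S\in\T$.
\qed

For a closed saturated set $E$, define
\[
\J_E=\{S\in\T:\tl S|_E=0\}.
\]
By (A), this is the intersection of the kernels of the homomorphisms $S\mapsto S_m$ for $m\in E$. Thus it is a closed two-sided ideal. The next theorem shows that there are no others.

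\begin{theorem}\label{ideals}
The map $E\mapsto\J_E$ is an order-reversing bijection from the closed saturated subsets of $\M$ onto the closed two-sided ideals of $\T$.
\end{theorem}

\proof
Suppose $E$ is closed and saturated and $m\notin E$. Choose $v\ge0$ in $\U$ with $v|_E=0$ and $v(m)>0$. By (A), we have $T_v\in\J_E$ and $\widetilde{T_v}(m)=\int_Dv\circ\phi_m\,dA>0$. So $E$ is the common zero set of the Berezin transforms of the operators in $\J_E$. This proves injectivity.

Now let $\J$ be a closed two-sided ideal, and put
\[
E=\{m\in\M:S_m=0\text{ for all }S\in\J\}.
\]
This set is closed, by the weak continuity of $m\mapsto S_m$. It is saturated, because $S_m=0$ exactly when $\tl S$ vanishes on the part of $m$. Clearly $\J\subset\J_E$.

Let $S\in\J_E$. The image of $\J$ under the homomorphism in (B) is a closed ideal of $C(\M_1)$ whose zero set is $E\cap\M_1$. Hence some $R\in\J$ has $\tl R=\tl S$ on $\M_1$. The Berezin transform of $S-R$ vanishes on $E\cup\M_1$. By Lemma~\ref{local}, to prove $S\in\J$ it suffices to show that $T_v\in\J$ whenever $v\in\U$ vanishes near $E\cup\M_1$.

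Let $Y$ be the support of such a function $v$ in $\M$. By Lemma~\ref{sparse}, $Y\cap D$ is sparse. Each $m\in Y$ lies outside $E$, so there are $X\in\J$ and $w\in D$ with $\tl X(\phi_m(w))\neq0$. Then $|\tl X(\phi_z(w))|\ge c$ for some $c>0$ and all $z\in D$ near $m$. Note that $\beta(z,\phi_z(w))=\beta(0,w)$. By the compactness of $Y$, the function $v|_D$ is therefore a finite sum of bounded Borel functions $v'$ of the following kind: $v'$ vanishes outside a sparse set $A$ that lies within a bounded distance of $\{z\in D:|\tl X(z)|\ge c\}$, for some $X\in\J$ and $c>0$.

Fix one such $v'$, and cover $A$ by balls $D(z_j,r)$ centered on a Carleson sequence. Discard the balls that miss $A$. After moving the centers a bounded distance and enlarging $r$, we may assume that $|\tl X(z_j)|\ge c$ for all $j$. If $V$ is the synthesis operator of $(z_j)$, then $\diag(V^*XV)$ is invertible. Let $V'$ be the synthesis operator of a sequence at bounded distance from $(z_j)$, and let $C$ be diagonal. By \eqref{pave}, the operator $V'C\diag(V^*XV)V'^*$ is a limit of operators
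\[
\sum_i(V'CP_iV^*)\,X\,(VP_iV'^*).
\]
These belong to $\J$ by Proposition~\ref{diag}. Thus $V'CV'^*\in\J$ for every diagonal $C$, and Lemma~\ref{riemann} gives $T_{v'}\in\J$.
\qed

The theorem also gives the norm in every quotient of $\T$. For $E=\M\setminus D$, the formula below is a case of Su\'arez's formula \cite{SuE} for the essential norm.

\begin{corollary}\label{quot}
If $E$ is nonempty, closed, and saturated, then
\[
\|S+\J_E\|=\sup_{m\in E}\|S_m\|
\]
for all $S\in\T$. The maximal ideals of $\T$ are exactly the sets $\{S\in\T:\tl S(m)=0\}$ with $m\in\M_1$.
\end{corollary}

\proof
The map $S+\J_E\mapsto\bigoplus_{m\in E}S_m$ is an injective $*$-homomorphism, hence an isometry. The closure of every Gleason part meets $\M_1$, by a theorem of Budde \cite{Bud}. So the minimal nonempty closed saturated sets are the points of $\M_1$, and Theorem~\ref{ideals} gives the second statement.
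\qed

For an interpolating sequence $Z=(z_j)$, the \textsl{uniform Roe algebra} $C^*_u(Z)$ is the norm closure of the set of operators on $\ell^2$ whose $(i,j)$ entries vanish when $\beta(z_i,z_j)$ exceeds some constant. Let $Q_Z$ be the projection of $L^2_a$ onto the closed span of the $k_{z_j}$. We saw in the proof of Proposition~\ref{diag} that $Q_Z\in\T$.

\begin{corollary}\label{nuc}
For each interpolating sequence $Z$, the algebra $Q_Z\T Q_Z$ is isomorphic to $C^*_u(Z)$. The algebra $\T$ is nuclear.
\end{corollary}

\proof
The synthesis operator $V$ of an interpolating sequence is bounded below. Choose $\delta$ so small that the balls $D(z_j,\delta)$ are disjoint, and let $\chi$ be the multiple of the characteristic function of $D(0,\delta)$ with $P\chi=1$. Then $V=PV_0$, where the bounded operator $V_0\colon\ell^2\to L^2$ sends the $j$th basis vector to $U_{z_j}\chi$. This function is supported in $D(z_j,\delta)$. For $S\in\T$ the operator $SP$ is a limit of operators of finite propagation, so $V^*SV=V_0^*SPV_0\in C^*_u(Z)$.

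Because $Z$ is separated, each of the operators that define $C^*_u(Z)$ is a finite sum of such operators having at most one nonzero entry in each row and column. Proposition~\ref{diag} thus gives $VC^*_u(Z)V^*\subset\T$. Put $Y=V(V^*V)^{-1/2}$, an isometry with $YY^*=Q_Z$. The two inclusions show that $X\mapsto YXY^*$ is an isomorphism of $C^*_u(Z)$ onto $Q_Z\T Q_Z$.

The space $Z$ has bounded geometry and finite asymptotic dimension. So it has property A \cite{Roe}, and $C^*_u(Z)$ is nuclear (\cite{BO}, Section~5.5). The closed ideal of $\T$ generated by $Q_Z$ is Morita equivalent to $Q_Z\T Q_Z$, so it is nuclear as well \cite{HRW}. Nuclearity is preserved by quotients, extensions, and inductive limits. Hence the closed ideal $\mathcal I$ generated by all the $Q_Z$ is nuclear. By Lemma~\ref{riemann}, $\mathcal I$ contains $T_v$ whenever $v$ vanishes outside a sparse set. By Lemmas~\ref{sparse} and~\ref{local}, it contains $\J_{\M_1}$. Thus $\T/\mathcal I$ is commutative, and $\T$ is nuclear.
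\qed

\section{The Toeplitz Algebra on the Hardy Space}

From now on $\kappa_z$ and $\mathbf U_z$ denote the Hardy space versions of $k_z$ and $U_z$, and $\Pi_z$ is the projection of $H^2$ onto the span of $\kappa_z$. For an operator $S$ on $H^2$, put $\hat S(z)=\ip{S\kappa_z,\kappa_z}$. This function determines $S$.

We begin with a Hardy space analogue of part of (A). The proof uses the standard technique of localizing by representing measures. Each $m\in\M$ has a unique representing measure $\omega_m$ on the maximal ideal space of $L^\infty(\partial D)$, and $H^\infty+\overline{H^\infty}$ is dense in $L^2(\omega_m)$ \cite{Ho1}. By uniqueness, $\omega_m$ depends weak-star continuously on $m$. Hence $\|\psi\kappa_z\|_2\to\|\psi\|_{L^2(\omega_m)}$ as $z\to m$, for each $\psi\in L^\infty(\partial D)$.

\begin{lemma}\label{hardy}
If $S\in\HH$, then $\hat S\in\U$.
\end{lemma}

\proof
Fix $m\in\M$. Consider the bounded operators $S$ on $H^2$ with the following property: for each $g\in H^\infty$ and $\epsilon>0$, there exists $h\in H^\infty$ such that
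\begin{equation}\label{appr}
\limsup_{z\to m}\|S(g\kappa_z)-h\kappa_z\|_2<\epsilon .
\end{equation}
These operators form a norm closed algebra. To see that it contains $\bT_\psi$, choose $h_1,h_2\in H^\infty$ with $\|\psi g-h_1-\bar h_2\|_{L^2(\omega_m)}<\epsilon$. The projection of $(h_1+\bar h_2)\kappa_z$ onto $H^2$ is $(h_1+\overline{h_2(z)})\kappa_z$. So \eqref{appr} holds with $h=h_1+\overline{h_2(m)}$.

Thus every $S\in\HH$ has the property. Taking $g=1$ gives $\limsup_{z\to m}|\hat S(z)-h(m)|<\epsilon$. Since $\epsilon$ is arbitrary, $\hat S$ has a limit at $m$.
\qed

The next proposition carries this conclusion over to the Bergman space.

\begin{proposition}\label{transfer}
If $S\in\HH$, then the Berezin transform of $W^*SW$ belongs to $\U$.
\end{proposition}

\proof
The Berezin transform in question is continuous on $D$, and its value at $z$ is
\[
\ip{(\mathbf U_zS\mathbf U_z)\,\mathbf U_zWk_z,\ \mathbf U_zWk_z}.
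\]
Fix $m\in\M\setminus D$. By Lemma~\ref{hardy}, every weak cluster point $X$ of $\mathbf U_zS\mathbf U_z$ as $z\to m$ satisfies $\hat X=\hat S\circ\phi_m$. So $\mathbf U_zS\mathbf U_z$ converges weakly. It remains to show that $\mathbf U_zWk_z$ converges in norm.

We have $(Wk_z)(w)=(1-|z|^2)\sum_n\sqrt{n+1}\,\bar z^nw^n$. Compare this with
\[
p_z(w)=\Gamma(\tfrac32)\frac{1-|z|^2}{(1-\bar zw)^{3/2}}
=(1-|z|^2)\sum_{n=0}^\infty\frac{\Gamma(n+\frac32)}{n!}\bar z^nw^n .
\]
The ratio of the $n$th coefficients does not depend on $z$ and tends to $1$. So $p_z-Wk_z$ is the image of $Wk_z$ under a fixed compact operator, and it tends to $0$ in norm as $|z|\to1$. The identity $1-\bar z\phi_z(w)=(1-|z|^2)/(1-\bar zw)$ gives
\[
(\mathbf U_zp_z)(w)=\Gamma(\tfrac32)(1-\bar zw)^{1/2}.
\]
As $z\to m$, the point $z$ converges in $\mathbb C$ to a point of $\partial D$. Hence these functions converge uniformly in $w$.
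\qed

We now turn to the inclusion $W\T W^*\subset\HH$. It rests on approximating a symbol by a function that is locally constant off a sparse set. This is a form of Garnett's approximation theorem (\cite{Gar}, Section~VIII.6). We deduce it from the theorem of Su\'arez \cite{SuT} that $\M_1$ is totally disconnected.

\begin{lemma}\label{smooth}
Suppose $g\in\U$ and $\epsilon>0$. There is a smooth function $u$ on $D$ with $\|u-g\|_\infty\le2\epsilon$ such that $u$ is locally constant outside a sparse set and $(1-|z|)^j|\nabla^ju(z)|$ is bounded for every $j$.
\end{lemma}

\proof
Split $\M_1$ into finitely many disjoint compact sets $Y_i$, with constants $c_i$ such that $|g-c_i|<\epsilon$ on $Y_i$. Choose disjoint open sets $O_i\supset Y_i$ in $\M$ on which the same inequalities hold. Let $\chi_i\colon\M\to[0,1]$ be continuous, supported in $O_i$, and equal to $1$ near $Y_i$. The function $u_0=g+\sum\chi_i(c_i-g)$ is within $\epsilon$ of $g$ and is locally constant near $\M_1$. By Lemma~\ref{sparse}, it is locally constant on $D$ outside a sparse set $A$.

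By the Schwarz lemma, functions in $\U$ are uniformly continuous with respect to $\beta$. Let $\eta\ge0$ be smooth, radial, and supported in $D(0,\delta)$, with $\int\eta\,d\lambda=1$. Put
\[
u(z)=\int_Du_0(w)\,\eta(\phi_w(z))\,d\lambda(w).
\]
For small $\delta$ we have $\|u-u_0\|_\infty\le\epsilon$. The function $u$ is locally constant outside the $2\delta$-neighborhood of $A$. Differentiating under the integral gives the bounds on $\nabla^ju$.
\qed

The Bergman space belongs to a scale of weighted spaces, and we will use the whole scale. Let $\Lambda$ be the diagonal operator on $H^2$ with $\Lambda z^n=(n+1)z^n$. Use the coordinates $z=e^{ix-y}$, with $0\le x<2\pi$ and $y>0$. For $s>0$ and $u\in L^\infty(D)$, define $A_s(u)$ on polynomials $h,q$ by
\begin{equation}\label{As}
\ip{A_s(u)h,q}=\frac{4^s}{\Gamma(2s)}\iint u\,(\Lambda^sh)\,\overline{(\Lambda^sq)}\,|z|^2y^{2s-1}\,\frac{dx\,dy}{2\pi}.
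\end{equation}
Integrating monomials shows that $A_s(1)=I$. The Cauchy--Schwarz inequality then gives $\|A_s(u)\|\le\|u\|_\infty$. The same computation shows that for $g=\sum g_lz^l\in H^\infty$,
\begin{equation}\label{entries}
\ip{A_s(g)z^n,z^{n+l}}=g_l\Bigl(\frac{n+1}{n+l+1}\Bigr)^s,
\end{equation}
where $g_l=0$ for $l<0$. Since $|z|^2\,dx\,dy/\pi=dA$ and $W^*h=\Lambda^{1/2}h$, we have
\[
A_{1/2}(u)=WT_uW^* .
\]

We first treat integer values of $s$, for which we can integrate by parts.

\begin{lemma}\label{integer}
If $g\in\U$ and $k$ is a positive integer, then $A_k(g)\in\HH$.
\end{lemma}

\proof
It suffices to prove that $A_k(u)\in\HH$ when $u$ is as in Lemma~\ref{smooth}. Let $A$ be a sparse Borel set outside which $u$ is locally constant. In this proof all derivatives, including the Laplacian $\Delta$, are taken with respect to $x$ and $y$. The derivatives of $u$ of order $j$ are $O(y^{-j})$ for all $y>0$; for large $y$ this holds because those of positive order are $O(e^{-y})$.

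Fix polynomials $h,q$, and put
\[
F=\frac{u\,y^{2k-1}}{(2k-1)!},\qquad G=|z|^2h\bar q .
\]
The function $zh$ is analytic in $x+iy$, and its derivative is $iz\Lambda h$. Thus $\Delta^kG=4^k|z|^2(\Lambda^kh)\overline{(\Lambda^kq)}$, and \eqref{As} becomes
\[
\ip{A_k(u)h,q}=\iint F\,\Delta^kG\,\frac{dx\,dy}{2\pi}.
\]
The derivatives of $F$ of order $j$ are $O(y^{2k-1-j})$. Outside $A$ we have
\begin{equation}\label{off}
\Delta^kF=0\quad\text{and}\quad\partial_y\Delta^{k-1}F=u .
\end{equation}
The function $G$ is smooth up to $y=0$, and all its derivatives are $O(e^{-2y})$. For $t>0$, applying Green's formula $k$ times gives
\begin{multline*}
\iint_{y>t}F\,\Delta^kG\,dx\,dy=\iint_{y>t}G\,\Delta^kF\,dx\,dy\\
+\sum_{i=0}^{k-1}\int_{y=t}\bigl(\Delta^{k-1-i}G\;\partial_y\Delta^iF-\Delta^iF\;\partial_y\Delta^{k-1-i}G\bigr)\,dx .
\end{multline*}
Every boundary term is $O(t)$ as $t\to0$, except for $\int_{y=t}G\,\partial_y\Delta^{k-1}F\,dx$.

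Because $A$ is sparse and $\sum(1-|z_j|)<\infty$ for every Carleson sequence, the integral of $1/y$ over $A\cap\{y<1\}$ with respect to $dx\,dy$ is finite. So there is a sequence $t\to0$ along which the measure of $\{x:e^{ix-t}\in A\}$ tends to $0$. After passing to a subsequence, $u(e^{ix-t})$ converges weak-star to some $\psi\in L^\infty(\partial D)$. These choices do not depend on $h$ and $q$. Since $\partial_y\Delta^{k-1}F$ is bounded, \eqref{off} shows that the remaining boundary term tends to $2\pi\ip{\bT_\psi h,q}$.

Finally, $(1-|z|^2)h(z)\overline{q(z)}=\ip{\Pi_zh,q}$. We conclude that
\[
A_k(u)=\bT_\psi+\int_Dv(z)\Pi_z\,d\lambda(z),\qquad\text{where }v=\tfrac12(1-|z|^2)\Delta^kF .
\]
The function $v$ is bounded, because $\Delta^kF=O(1/y)$ and $1-|z|^2\le2y$. It vanishes outside $A$ by \eqref{off}. Lemma~\ref{riemann} now shows that $A_k(u)\in\HH$.
\qed

The value of $s$ that we need is $1/2$, and we reach it by analyticity.

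\begin{proposition}\label{all}
If $g\in H^\infty$ and $s>0$, then $A_s(g)\in\HH$.
\end{proposition}

\proof
For $s=\sigma+i\tau$ with $\sigma>0$, put $\Phi(s)=\Lambda^{-i\tau}A_\sigma(g)\Lambda^{i\tau}$. Because $\Lambda^{i\tau}$ is unitary, $\|\Phi(s)\|\le\|g\|_\infty$. The matrix entries of $\Phi(s)$ are given by the right side of \eqref{entries}, so they are analytic in $s$. A bounded operator function with analytic matrix entries is analytic in norm.

Let $L$ be a bounded linear functional on the space of bounded operators on $H^2$, and suppose $L$ vanishes on $\HH$. Then $L\circ\Phi$ is bounded and analytic for $\re s>0$. By Lemma~\ref{integer}, it vanishes at the positive integers. These points do not satisfy the Blaschke condition for the half-plane, so $L\circ\Phi=0$. The Hahn--Banach theorem completes the proof.
\qed

All the pieces of the main result are now in place.

\begin{theorem}\label{main}
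For a bounded operator $S$ on $L^2_a$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $S\in\T$;
\item[\textup{(b)}] $S\in\F$ and $WSW^*\in\HH$;
\item[\textup{(c)}] $S\in\F$ and $\tl S$ extends continuously to $\M$.
\end{enumerate}
\end{theorem}

\proof
Proposition~\ref{all}, with $s=1/2$, shows that $WT_gW^*\in\HH$ for every $g\in H^\infty$. Because $\HH$ is a $C^*$-algebra, (a) implies (b). Proposition~\ref{transfer} shows that (b) implies (c). Theorem~\ref{member} shows that (c) implies (a).
\qed

In particular, for $u\in L^\infty(D)$ the operator $WT_uW^*$ lies in $\HH$ if and only if the Berezin transform of $T_u$ extends continuously to $\M$.

Theorem~\ref{main} also gives a meaning to the nontangential limits studied in \cite{AZ1}. There is a $*$-homomorphism $\pi\colon\HH\to L^\infty(\partial D)$ with $\pi(\bT_\psi)=\psi$, and its kernel is the commutator ideal of $\HH$ (\cite{Dou}, Chapter~7). For $X\in\HH$, the operators $\bT_z^{*n}X\bT_z^n$ converge strongly to $\bT_{\pi(X)}$ \cite{BH}.

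\begin{corollary}\label{symbol}
If $S\in\T$, then the nontangential limit of $\tl S$ equals $\pi(WSW^*)$ almost everywhere on $\partial D$. In particular, this limit is $0$ almost everywhere if and only if $WSW^*$ is in the commutator ideal of $\HH$.
\end{corollary}

\proof
By (B) and (C), the map that sends $S$ to the nontangential limit of $\tl S$ is a $*$-homomorphism of $\T$ into $L^\infty(\partial D)$. By Theorem~\ref{main}, so is $S\mapsto\pi(WSW^*)$. The first map sends $T_g$ to $g$ for every $g\in H^\infty$. Letting $n\to\infty$ in \eqref{entries}, with $s=1/2$, shows that the second does too. The operators $T_g$ generate $\T$, so the two maps are equal.
\qed

\end{document}
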